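\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sect}{Sect}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
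\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Twistings of Morava E-theory by Eilenberg-MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the twistings of Morava E-theory of height $n$ by Eilenberg-MacLane spaces of abelian groups, and by products of these, in all degrees and at all primes. Besides the twistings by $K(\Z,n+2)$ found by Sati-Westerland, there is a family for each factorization $n+1=rm$, indexed by the graded-symmetric $r$-linear forms on the $p$-primary torsion of $\pi_m$. Many of these do not come from any class in $H^{n+2}$. We also show that Morava K-theory has no nontrivial twistings by $K(\Z,m)$ for $2\le m\le n+1$.
\end{abstract}

\medskip
The best known twisted cohomology theories are twisted by ordinary cohomology classes: complex K-theory by $H^3$, and $tmf$ by $H^4$ \cite{abg}. In each case the twisting comes from a map out of an Eilenberg-MacLane space into the classifying space of the units of the theory. For a ring spectrum $R$ and a space $X$, write
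$$tw_R(X)=[X,BGL_1R]$$
for the set of twistings of $R$ by $X$.

Sati and Westerland \cite{sw} studied these sets at chromatic height $n$. For the Honda formal group over a large enough field, they showed that the twistings of $2$-periodic Morava K-theory by $K(\Z,n+2)$ form a copy of $\Z_p$, and that the same is true of the infinite loop twistings of Morava E-theory. They also showed that $K(\Z,m)$ gives nothing for $m>n+2$. Sati-Yarosh \cite{sy} gave a variant with mod $2$ coefficients. The infinite loop twistings are now understood as higher roots of unity \cite{hl,csy,bcsy}; in particular Burklund-Schlank-Yuan \cite{bsy} computed the space of spectrum maps from $\Z/p$ to the Picard spectrum of E-theory over an algebraically closed field. For topological K-theory, twistings by Eilenberg-MacLane spaces were studied by Antieau-Gepner-G\'omez \cite{agg}.

At general height, these results concern either the top degrees or infinite loop maps. In lower degrees the obstruction groups of \cite{sw} are nonzero, and a twisting need not be an $H$-map. This paper gives the answer in all degrees.

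Let $\Gamma$ be any formal group of height $n\ge1$ over any perfect field $k$ of characteristic $p$, and let $E=E(k,\Gamma)$ be its Morava E-theory. Let $\mu$ be the group of $k$-points of the Cartier dual of the top exterior power $\Lambda^n\Gamma$. Thus $\mu\cong\QZ$ if $\Lambda^n\Gamma$ is the multiplicative group, as it is when $k$ is algebraically closed, and $\mu$ is finite cyclic otherwise. Write $A[p^\infty]$ for the $p$-primary torsion of an abelian group $A$.

\paragraph{Theorem 1.}
{\it Let $A$ be any abelian group and $m\ge2$.
\begin{enumerate}
\item If $m=n+2$, then $tw_E(K(A,m))\cong\Hom(A\otimes\QZ,\mu)$.
\item If $n+1=rm$, then $tw_E(K(A,m))$ is isomorphic to the group of $r$-linear forms $A[p^\infty]^{\times r}\to\mu$ which are symmetric when $m$ is even, and skew-symmetric when $m$ is odd.
\item In all other cases $tw_E(K(A,m))=0$.
\end{enumerate}}

Part 1 with $A=\Z$ gives the twistings of \cite{sw}, and part 2 with $r=1$ gives the higher roots of unity. The twistings with $r\ge2$ are of a different kind. For example, if $k$ is algebraically closed then $tw_E(K(\Z/p,2))\cong\Z/p$ at every odd height. Once $n\ge2p+1$, no nonzero element of this group factors through $K(\Z,n+2)$ (Example \ref{exotic_ex}).

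Theorem 1 is a case of a result about products. For a graded $p$-primary abelian group $A=(A_m)_{m\ge1}$, let $\RR(A)$ be the graded-commutative $\Z_p$-algebra generated by $A$ and a class $\eta$ of degree one, subject to
$$2\eta=0,\qquad x^2=\eta x\quad(x\in A_1),\qquad \eta y=0\quad(y\in A_m,\ m\ge2).$$
For odd $p$ this is just the free graded-commutative algebra on $A$. Let $\II(A)$ be the ideal generated by $A$. Subscripts on $\RR$ and $\II$ denote degrees.

\paragraph{Theorem 2.}
{\it Let $X=\prod_{m\ge1}K(A_m,m)$, where the $A_m$ are any abelian groups and $A_1$ is $p$-primary. Then
$$tw_E(X)\cong\Hom(A_{n+2}\otimes\QZ,\mu)\times\Hom\big(\II_{n+1}(A[p^\infty]),\mu\big).$$}

The restriction on $A_1$ only shortens the formula, and is removed in Remark \ref{pi1_rem}. For Morava K-theory we obtain the degrees left open in \cite{sw}, together with a supply of new twistings.

\paragraph{Theorem 3.}
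{\it Let $K$ be an $A_\infty$ $E$-algebra with $K_*=k[u^{\pm1}]$ the graded residue field of $E$. Then $tw_K(K(\Z,m))$ is a point for all $m\ge2$ other than $n+2$. For $X$ as in Theorem 2, the reduction $tw_E(X)\to tw_K(X)$ is injective.}

\vspace{2mm}
We do not determine all twistings of $K$ by finite Eilenberg-MacLane spaces, and we do not treat spaces with nontrivial $k$-invariants.

The proof of Theorem 2 has three parts. First, a twisting is determined by its monodromy around free loops. As in \cite{sw}, we use obstruction theory based on the computations of Ravenel-Wilson \cite{rw} and Hopkins-Lurie \cite{hl}. Here the obstruction groups do not vanish, but a weight argument shows that the obstructions do. Second, the character theory of Hopkins-Kuhn-Ravenel and Lurie \cite{hkr,lurie} turns the monodromy into a function on maps from an $(n+1)$-torus, and this function must come from $\II_{n+1}$. Transgressing a twisting to tori is familiar for finite groups \cite{willerton}, and our integrality argument is that of Higman's theorem on units in group rings \cite{higman}. Third, we construct the twistings. We build a twisting of $X\times B\Z/p^j$ at height $n+1$, and bring it down to height $n$ by inverting an Euler class. That change of height is the one behind Stapleton's transchromatic characters \cite{stapleton}; see \cite{lurie,benmoshe,kr} for categorified and twisted versions.

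\tableofcontents

\section{Twistings and their monodromy}

Throughout, $N=n+1$, $\m$ is the maximal ideal of $E_0$, and $G$ is the $p$-divisible group of $E$. We write $E^\vee_*$ for completed homology. An $E_0$-module is \emph{pro-free} if it is the $\m$-adic completion of a free module. Such modules are flat; see \cite[Appendix A]{hs} for their basic properties. A \emph{flat $E$-algebra} is a $K(n)$-local $E_\infty$ $E$-algebra $R$ with $R_{odd}=0$ and $R_0$ pro-free.

\subsection{Units and transgression}

For an $E_\infty$ ring $R$, the set $tw_R(W)=(gl_1R)^1(W)$ is a group, which we write additively. Its elements are the isomorphism classes of local systems of $R$-modules on $W$ with fiber $R$ \cite{abghr}. In lower degrees,
$$(gl_1R)^0(W)=R^0(W)^\times,\qquad (gl_1R)^t(W)=R^t(W)\quad(t<0).$$
The identity component of $\Map(W,BGL_1R)$ is $BGL_1(R^W)$. So for connected $W'$,
\begin{equation}\label{exp_eqn}
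tw_{R^W}(W')=\{L\in tw_R(W\times W') : L|_{W\times *}=0\}.
\end{equation}

Let $\LL X$ be the free loop space of $X$. The monodromy of $L\in tw_R(X)$ around loops is a unit
$$\tau(L)\in R^0(\LL X)^\times,$$
the \emph{transgression} of $L$. It is the component in $(gl_1R)^0(\LL X)$ of the pullback of $L$ to $S^1\times\LL X$. The map $\tau$ is a homomorphism, natural in $X$ and $R$. If $X$ is a topological abelian group, then $\LL X=X\times\Omega X$, and $\tau(L)$ is grouplike in the second variable:
\begin{equation}\label{grouplike_eqn}
\tau(L)(x,\gamma+\gamma')=\tau(L)(x,\gamma)\,\tau(L)(x,\gamma').
\end{equation}

\subsection{The E-theory of Eilenberg-MacLane spaces}

For a graded abelian group $A$, put $K(A)=\prod_mK(A_m,m)$, regarded as a topological abelian group. Call $K(A)$ \emph{finite} if $\bigoplus A_m$ is a finite $p$-group, and \emph{divisible} if $\bigoplus A_m$ is a finite sum of copies of $\QZ$. We use the following results of \cite{rw}, in the form proved at all primes in \cite[\S\S2.4, 3.4, 3.5]{hl}.

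\begin{thm}[Ravenel-Wilson, Hopkins-Lurie]\label{rw_thm}
The module $E^*K(\Z/p^j,m)$ is finite free and even.
\begin{enumerate}
\item The group schemes $\Spec E^0K(\Z/p^j,m)$ are the $p^j$-torsion subgroups of a $p$-divisible group $\Lambda^mG$. It is $\QZ$ for $m=0$, is $G$ for $m=1$, and is zero for $m>n$. For $m\le n$ its special fiber $\Lambda^m\Gamma$ has height $\binom nm$ and is isoclinic of slope $m/n$.
\item For $m\geq 1$, the algebra $E_0^\vee K(\Z/p^j,m)$ is generated by the image of the cup product map $(B\Z/p^j)^m\to K(\Z/p^j,m)$.
\end{enumerate}
\end{thm}

In particular $\Lambda^mG$ is connected for $m\ge1$, its dual is connected for $m<n$, and $\Lambda^nG$ is a form of $\mu_{p^\infty}$. Finite and divisible spaces have even, pro-free completed homology, so they satisfy K\"unneth formulas. If $X$ is finite and $R$ is flat, then $R^X$ is flat.

For divisible $Z$ and a complete $E_0$-module $M$, let $H^*_{bar}(Z;M)$ be the cohomology of the cobar complex $\Hom_{E_0}(E_0^\vee(Z^\bullet),M)$, with trivial action on $M$.

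\begin{lem}\label{bar_lem}
The group $H^s_{bar}(Z;M)$ vanishes for odd $s$. For $s=2j$ it is a finite sum of copies of $M$, on which multiplication by an integer $\ell$ on $Z$ acts as $\ell^j$.
\end{lem}

\begin{proof}
Compare \cite[\S2.2]{hl}. Modulo $\m$, the ring $E_0^\vee Z$ is $B=\operatorname{colim}_i\mathcal O(H[p^i])$ for a $p$-divisible group $H$ over $k$, with transition maps $[p]^*$. To compute $\Tor^B(k,k)$ we may localize at the augmentation, and so assume that $H$ is connected. Then $\mathcal O(H[p^i])=k[[t_1,\dots,t_d]]/([p^i]^*t_1,\dots,[p^i]^*t_d)$ is a complete intersection. By \cite{tate}, its $\Tor$ is an exterior algebra on the generators, in degree $1$, tensored with a divided power algebra on the relations, in degree $2$. The map $[p]^*$ kills the first set of classes and carries the relations to the relations. Hence $\Tor^B(k,k)$ is a divided power algebra on $d$ classes of degree $2$, and $\Ext_B(k,k)$ is polynomial on the dual classes.

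The bar complex $E_0^\vee(Z^\bullet)$ consists of pro-free modules and has even homology modulo $\m$. It is therefore chain homotopy equivalent to a complex of finite free modules in even degrees. So $H^*_{bar}(Z;M)=H^*_{bar}(Z;E_0)\otimes M$, and by Nakayama's lemma the ring $H^*_{bar}(Z;E_0)$ is generated in degree $2$. By the K\"unneth formula $H^2_{bar}$ is an additive functor of $Z$, so $\ell$ acts on it as $\ell$.
\end{proof}

\subsection{Obstruction theory}\label{obs_section}

Let $Y\to Y'$ be a finite product of maps $p^j:K(\QZ,m)\to K(\QZ,m)$ with $m\ge1$ and $j\ge0$. Its fiber $X$ is finite and connected, and every finite connected $K(A)$ arises in this way. Put $Z=\Omega Y'$, so that we have a fiber sequence of abelian groups
\begin{equation}\label{seq_eqn}
\Omega X\longrightarrow\Omega Y\stackrel{f}{\longrightarrow}Z\longrightarrow X\longrightarrow Y\longrightarrow Y'.
\end{equation}
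The \v Cech nerve of $X\to Y$ is $X\times Z^\bullet$, with $Z$ acting on $X$ by translation. For a flat $E$-algebra $R$ it gives a conditionally convergent spectral sequence
$$\sE_1^{s,t}=(gl_1R)^t(X\times Z^s)\Longrightarrow(gl_1R)^{s+t}(Y),\qquad d_r:\sE_r^{s,t}\to\sE_r^{s+r,t-r+1}.$$
Since $E^0Y\to E^0X$ is onto, the action and projection maps $X\times Z\to X$ agree in $R$-cohomology. Hence $\sE_2^{1,0}$ is the group of grouplike elements of $(R^X)^0(Z)$, and $\sE_2^{s,t}=H^s_{bar}(Z;R^tX)$ for $t<0$.

\begin{prop}\label{weight_prop}
There is an exact sequence $0\to\sE_2^{1,0}\to tw_R(Y)\to\sE_3^{0,1}\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{bar_lem}, for $t<0$ the group $\sE_2^{s,t}$ is torsion-free, and is zero unless $s$ and $t$ are both even. So only $\sE_2^{0,1}$ and $\sE_2^{1,0}$ can be nonzero in total degree $1$. We claim that $d_r$ vanishes on $\sE_r^{0,1}$ for $r\ge3$, and on $\sE_r^{1,0}$ for $r\ge2$. Any nonzero target has the form $\sE_r^{2j,2-2j}$ with $j\ge2$. By induction on $r$, no earlier differential has hit this group, so it is a subgroup of $\sE_2^{2j,2-2j}$.

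Choose $\ell=1+p^a$, where $p^a$ kills $\pi_*X$. Multiplication by $\ell$ acts on the sequence \eqref{seq_eqn}, and so on the spectral sequence, and it is homotopic to the identity on $X$. It therefore acts as $1$ on $\sE_r^{0,1}$, as $\ell$ on $\sE_r^{1,0}$, and as $\ell^j$ on the target. The target is torsion-free and $\ell^j\ne1,\ell$, which proves the claim.

The differentials $d_r$, $r\ge2$, out of total degree $0$ have zero target. So the spectral sequence is constant from $\sE_3$ on in total degrees $0$ and $1$, and it converges completely in degree $1$ \cite{boardman}.
\end{proof}

Taking $Y=Y'$, so that $X$ is a point, gives the following.

\begin{cor}\label{div_cor}
If $Y$ is divisible and connected, then $L\mapsto\tau(L)|_{\Omega Y}$ identifies $tw_R(Y)$ with the group of grouplike elements of $R^0(\Omega Y)$.
\end{cor}

\section{Detecting and descending twistings}

\subsection{Vanishing results}

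\begin{thm}\label{inj_thm}
If $X$ is finite and connected and $R$ is a flat $E$-algebra, then $\tau:tw_R(X)\to R^0(\LL X)^\times$ is injective.
\end{thm}

\begin{proof}
Suppose that $\tau(L)=1$. We use the notation of section \ref{obs_section}, and begin by showing that $L$ survives to $\sE_3^{0,1}$.

The class $d_1L\in tw_R(X\times Z)$ is the difference of the pullbacks of $L$ along the action and the projection. Let $Z^\circ$ be the identity component of $Z$. By \eqref{exp_eqn}, the restriction of $d_1L$ to $X\times Z^\circ$ is a twisting of $R^X$ by $Z^\circ$. The grouplike element attached to it by Corollary \ref{div_cor} is the pullback of $\tau(L)$ along $\Omega Z\to\Omega X$, so this restriction is zero. Since $X$ is connected, the same holds on the other components of $Z$. Thus $d_1L=0$.

We may therefore choose an isomorphism of local systems $\sigma(x,z):L_x\to L_{x+z}$ on $X\times Z$ which is the identity on $X\times 0$. The class $d_2L$ is represented by the cocycle $\kappa\in R^0(X\times Z\times Z)^\times$ defined by
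$$\sigma(x+z,z')\,\sigma(x,z)=\kappa(x,z,z')\,\sigma(x,z+z').$$
The homomorphism $\Omega Y\to Z\to X$ is canonically null. Parallel transport along the nullhomotopy gives an isomorphism $\sigma_0(x,y):L_x\to L_{x+fy}$ on $X\times\Omega Y$ whose cocycle is $1$. Write $\sigma(x,fy)=w(x,y)\sigma_0(x,y)$ with $w\in R^0(X\times\Omega Y)^\times$. As $Z$ acts trivially on the cohomology of $X$,
\begin{equation}\label{w_eqn}
w(x,y)\,w(x,y')=\kappa(x,fy,fy')\,w(x,y+y').
\end{equation}
For $\gamma\in\Omega X$, the map $\sigma(x,f\gamma)$ is the identity, and $\sigma_0(x,\gamma)$ is the monodromy along $x\pm\gamma$. So $w|_{X\times\Omega X}=\tau(L)^{\pm1}=1$. By \eqref{w_eqn}, $w$ is then invariant under translation by $\Omega X$. By Theorem \ref{rw_thm}, $f$ induces an isogeny of $p$-divisible groups with kernel $\Spec E^0\Omega X$. Hence $f^*$ is injective and $w=f^*\bar w$ for a unit $\bar w\in R^0(X\times Z)$. Now \eqref{w_eqn} says that $\kappa$ is the coboundary of $\bar w$, so $d_2L=0$.

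By Proposition \ref{weight_prop}, $L$ extends to some $\widetilde L\in tw_R(Y)$. The corresponding grouplike element of $R^0(\Omega Y)$ restricts to $1$ on $\Omega X$, so it is pulled back from a grouplike element on $Z=\Omega Y'$. By Corollary \ref{div_cor}, $\widetilde L$ is pulled back from $Y'$. Since $X\to Y'$ is null, $L=0$.
\end{proof}

\subsection{Descent in the coefficients}

We need two ways of shrinking the ring of coefficients. The first applies only to cyclic groups, but requires no flatness.

\begin{lem}\label{cyclic_lem}
Let $C$ be a finite cyclic group, and let $U$ be a connective spectrum with $\pi_{odd}U=0$ and with $\pi_iU$ torsion-free for $i>0$. Then $\widetilde U^1(BC)\to\Hom(C,\pi_0U)$ is injective.
\end{lem}

\begin{proof}
For $i>0$, the group $\widetilde H^s(C;\pi_iU)$ vanishes unless $s$ and $i$ are both even. So the Atiyah-Hirzebruch spectral sequence for $\tau_{\ge1}U$ collapses, and the reduced $\tau_{\ge1}U$-cohomology of $BC$ is zero in odd degrees.
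\end{proof}

\begin{prop}\label{descent_prop}
Let $X$ be finite and connected, and let $R$ be a nonzero flat $E$-algebra. A twisting $L\in tw_R(X)$ comes from $tw_E(X)$ if and only if $\tau(L)$ lies in $E^0(\LL X)$. In that case it does so uniquely.
\end{prop}

\begin{proof}
Let $R^\bullet$ be the $K(n)$-local Amitsur complex of $E\to R$. Its terms are flat $E$-algebras. The unit $E_0\to R_0$ is a split injection, so $E_0\to R_0^\bullet$ is a split resolution and $E\simeq\Tot R^\bullet$. Thus $gl_1E\to\Tot gl_1R^\bullet$ is an equivalence on connective covers. Since $X$ is connected, $tw_E(X)$ is the degree one abutment of the spectral sequence of the cosimplicial groups $\widetilde{(gl_1R^\bullet)}{}^t(X)$.

The rows $t<0$ have no higher cohomology, by the splitting. The row $t=0$ is $1+J\otimes_{E_0}R_0^\bullet$, where $J=\widetilde E^0X$. Let $\n$ be the maximal ideal of the local ring $E^0X$. The subgroups $1+\n^iJ\otimes R_0^\bullet$ form a complete filtration of this row, whose quotients are finite sums of copies of the Amitsur complex of $k\to R_0/\m$. So this row has no higher cohomology either. It follows that $tw_E(X)$ is the equalizer of the two maps $tw_{R^0}(X)\to tw_{R^1}(X)$, where $R^0=R$ and $R^1$ are the first two terms of $R^\bullet$. By Theorem \ref{inj_thm}, $L$ is equalized exactly when $\tau(L)$ is, that is, when $\tau(L)\in E^0(\LL X)$.
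\end{proof}

\section{The form of a twisting}\label{form_section}

In this section and the next, $k$ is algebraically closed.

\subsection{Characters}\label{char_section}

Let $T^r=B\Z^r$, and let $e_1,\dots,e_r$ be the standard basis of $H^1(T^r;\Z)$. For finite $W=K(A)$,
$$[T^r,W]=\bigoplus_{I\subseteq\{1,\dots,r\}}A_{|I|}\,e_I=\operatorname{colim}_j\,[B(\Z/p^j)^r,W],$$
where $e_I$ is the ordered product of the $e_i$, $i\in I$. The group $GL_r(\Z_p)$ acts on this set, naturally for all maps between finite spaces.

Let $F$ be an algebraic closure of the fraction field of $E_0$, and fix a basis of the Tate module of $G(F)$. This gives compatible homomorphisms $E^0B(\Z/p^j)^n\to F$. So each $v\in E^0W$ has a value $v(\alpha)\in F$ at each $\alpha\in[T^n,W]$. The character theorem of \cite{hkr}, extended to these spaces in \cite{lurie}, says that
\begin{equation}\label{hkr_eqn}
F\otimes_{E_0}E^0W\cong\{\text{functions }[T^n,W]\to F\}.
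\end{equation}
In particular $v$ is determined by its values. These values are equivariant for the Galois group of $F$ over $E_0$. That group acts on $[T^n,W]$ through $GL_n(\Z_p)$, and it maps onto $GL_n(\Z_p)$ because the rings of Drinfeld level structures are domains \cite[Proposition 4.3]{drinfeld}.

Fix an isomorphism $\Lambda^nG\cong\mu_{p^\infty}$. It is a grouplike element $\upsilon\in E^0K(\QZ,n)$, and by Corollary \ref{div_cor} it defines a generator
$$\zeta\in tw_E(K(\QZ,N))\cong\Z_p.$$
This is the twisting of \cite{sw}, restricted along the Bockstein $K(\QZ,N)\to K(\Z,n+2)$. The values of $\upsilon$ on $[T^n,K(\Z/p^j,n)]=\Z/p^j$ identify $\mu_{p^\infty}(F)$ with $\QZ$. We make this identification from now on, and write these values additively. It shows that the Galois group acts on $\mu_{p^\infty}(F)$ through the determinant of $GL_n(\Z_p)$.

Now let $X$ be finite and connected. By \eqref{grouplike_eqn}, $\tau(L)$ has $p$-power order for every $L\in tw_E(X)$. Since $[T^n,\LL X]=[T^N,X]$, we may regard it as a function
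$$\tau(L):[T^N,X]\to\QZ,$$
and by Theorem \ref{inj_thm} this function determines $L$. For $c\in H^N(X;\QZ)$, naturality gives
\begin{equation}\label{coh_eqn}
\tau(c^*\zeta)(\alpha)=(\alpha^*c)[T^N].
\end{equation}

\subsection{Functions on tori}

Let $X=K(A)$ be finite and connected, and let $r\ge1$. For $\alpha=\sum\alpha_Ie_I\in[T^r,X]$, write $\alpha=\alpha'+\beta e_r$, where $\alpha'$ and $\beta$ do not involve $e_r$. Call a function $\chi:[T^r,X]\to\QZ$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\chi(g\alpha)=\det(g)\chi(\alpha)$ for all $g\in GL_r(\Z_p)$, and
\item[(b)] $\chi(\alpha'+\beta e_r)-\chi(\alpha')$ is additive in $\beta$, for each $\alpha'$.
\end{enumerate}
Define $\br\alpha\in\RR_r(A)$ to be the coefficient of $e_1\cdots e_r$ in
\begin{equation}\label{prod_eqn}
\prod_{i=1}^r(1+\eta e_i)\prod_{I\neq\emptyset}(1+\alpha_Ie_I)\ \in\ \RR(A)\otimes\Lambda(e_1,\dots,e_r).
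\end{equation}
The tensor product is graded, so the factors are even and commute.

\begin{lem}\label{adm_lem}
The admissible functions are exactly the functions $\alpha\mapsto\omega\br\alpha$ for $\omega\in\Hom(\RR_r(A),\QZ)$, and $\omega$ is determined by the function.
\end{lem}

\begin{proof}
Let $\widetilde\RR$ be defined like $\RR(A)$, but with $2\eta=0$ as the only relation. The class $\br\alpha$ makes sense in $\widetilde\RR_r$.

Any function $\chi$ is uniquely a sum $\sum_\cS\chi_\cS$ over sets $\cS$ of nonempty subsets of $\{1,\dots,r\}$, where $\chi_\cS$ depends only on the $\alpha_I$ with $I\in\cS$ and vanishes when one of them does. Suppose that $\chi$ satisfies (b), and satisfies (a) for monomial matrices. Then (b) holds for every index in place of $r$. This says that $\chi_\cS=0$ unless the members of $\cS$ are disjoint, and that $\chi_\cS$ is additive in each variable. Equivariance for permutations says that, up to the Koszul sign, $\chi_\cS$ depends only on the sizes of the members of $\cS$, and is graded-symmetric. Equivariance for diagonal matrices says that $2\chi_\cS=0$ whenever $\cS$ does not cover $\{1,\dots,r\}$. These are exactly the conditions under which $\chi=\omega\br{-}$ for a homomorphism $\omega:\widetilde\RR_r\to\QZ$. Here $\chi_\cS$ is $\pm\omega(\eta^{d}\prod_{I\in\cS}\alpha_I)$, with $d$ the number of uncovered indices, so $\omega$ is unique.

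If $r=1$ we are done. Otherwise it remains to impose invariance under $e_1\mapsto e_1+e_2$. Write $\alpha=\alpha_0+ae_1+be_2+ce_1e_2$, with coefficients involving only $e_3,\dots,e_r$. Then \eqref{prod_eqn} equals
$$\Pi\cdot(1+\eta e_1)(1+\eta e_2)(1+ae_1)(1+be_2)(1+ce_1e_2),$$
where $\Pi$ is the corresponding product for $\alpha_0$ and $e_3,\dots,e_r$. The substitution replaces $b$ by $a+b$, and so changes the coefficient of $e_1e_2$ by $\pm(a^2+\eta a)\Pi$. Write $a=x+\sum_{J\ne\emptyset}y_Je_J$, with $x\in A_1$ and $y_J\in A_{|J|+1}$. The summands are odd and $e_J^2=0$, so
$$a^2+\eta a=(x^2+\eta x)+\sum_J\eta y_Je_J.$$
Thus $\chi$ is invariant if $\omega$ factors through $\RR_r(A)$. Conversely, suppose that $\chi$ is invariant. Take $a$ to have a single term, and separate the monomials of $\Pi$ by the variables on which they depend. This shows that $\omega$ kills every multiple of $x^2+\eta x$ or of $\eta y$ in degree $r$.
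\end{proof}

We have $\RR_N(A)=\II_N(A)\oplus\Z_p\eta^N$, and we extend homomorphisms on $\II_N(A)$ by zero on $\eta^N$.

\begin{defn}
A twisting $L\in tw_E(X)$ \emph{has form} $\omega\in\Hom(\II_N(A),\QZ)$ if
$$\tau(L)(\alpha)=\omega\br\alpha-\omega\br{\alpha'}\qquad\text{for all }\alpha\in[T^N,X].$$
\end{defn}

The elements $\br\alpha-\br{\alpha'}$ generate $\II_N(A)$, again by separating variables, so a twisting has at most one form. The form determines the twisting. It is additive in $L$ and natural for homomorphisms of $A$.

\subsection{Finite abelian groups}

Let $V$ be a finite abelian $p$-group, placed in degree one. Then $[T^r,BV]=V^r$, and $\br g=\pm\prod_i(g_i+\eta)$, with a sign depending only on $r$. If $V$ is the sum of cyclic groups generated by $v_1,\dots,v_d$, then $\RR_r(V)$ is the sum of the cyclic groups generated by the monomials $\eta^{r-|S|}v_S$, for $S\subseteq\{1,\dots,d\}$ with $|S|\le r$. Such a monomial has the least order of the $v_i$, $i\in S$, when $|S|=r$. When $|S|<r$ it has order $2$ for $p=2$, and vanishes for odd $p$.

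\begin{lem}\label{explicit_lem}
Every $\omega\in\Hom(\II_N(V),\QZ)$ is the form of a twisting of $E$ by $BV$.
\end{lem}

\begin{proof}
The forms which kill the multiples of $\eta$ are the alternating $N$-linear forms on $V$. Any such form with values in $\Z/p^j$ is a sum of determinants of coordinates. It is therefore $g\mapsto(g^*c)[T^N]$ for some $c\in H^N(V;\Z/p^j)$, a sum of products of classes of degree one. By \eqref{coh_eqn}, these forms are realized. This finishes the proof for odd $p$.

Let $p=2$, and let $\lambda:V\to\Z/2$ be a homomorphism. Pull back along $\lambda$ the spherical fibration $S^{\sigma-1}$ over $B\Z/2$, where $\sigma$ is the sign representation. This defines a twisting $L_\lambda$. The generator of $\Z/2$ acts on $S^\sigma$ by the class $1-[\Z/2]$ in the Burnside ring. The character of this class is $-1$ on the trivial $n$-tuple and $1$ on all others \cite{hkr}. In additive notation,
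$$\tau(L_\lambda)(g)=\tfrac12\,\lambda(g_N)\prod_{i\le n}(1+\lambda(g_i)).$$
So $L_\lambda$ has the form $\eta^{N-s}x_1\cdots x_s\mapsto\frac12\prod\lambda(x_i)$. Let $\lambda_{S'}$ take $v_i$ to $1$ exactly when $i\in S'$. Then the form of $\sum_{S'\subseteq S}L_{\lambda_{S'}}$ is $\frac12$ on $\eta^{N-|S|}v_S$, and zero on the other monomials. Together with the alternating forms, these generate all forms.
\end{proof}

\begin{lem}\label{higman_lem}
If $v\in E^0(BV)^\times$ has $p$-power order, then its character $V^n\to\QZ$ is admissible.
\end{lem}

\begin{proof}
Condition (a) is Galois equivariance. For (b), choose a valuation ring $O\subset F$ containing $E_0$ whose maximal ideal meets $E_0$ in $(p)$. The ring $O$ is strictly henselian, and the connected part of $G_O$ has height one, so it is $\mu_{p^\infty}$. After replacing $O$ by a Galois conjugate, we may assume that this subgroup is the last coordinate axis of $G(F)\cong(\QZ)^n$.

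We have $\Spec E^0BV=\Hom(V^*,G)$, where $V^*$ is the dual group. This scheme is finite over $E_0$, so each of its $F$-points $y$ is an $O$-point. Restrict $v$ to the translate by $y$ of $\Hom(V^*,\mu_{p^\infty})=\Spec O[V^*]$. This shows that the function $h\mapsto v(y+h)$, from the last factor $V$ to $\mu_{p^\infty}(F)$, has Fourier coefficients in $O$. They also lie in $\Z[\mu_{p^\infty}][1/p]$. Only one prime of $\Q(\mu_{p^\infty})$ lies over $p$, so they are algebraic integers.

By Parseval's identity, their squared absolute values sum to $1$ in every complex embedding. A nonzero coefficient has norm at least $1$, so it has absolute value $1$ in every embedding, and all the other coefficients vanish. Hence $v(y+h)/v(y)$ is a character of $h$, which is (b).
\end{proof}

\begin{prop}\label{has_form_prop}
Every twisting of $E$ by a finite connected $X$ has a form.
\end{prop}

\begin{proof}
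First take $X=BV$, and induct on the rank of $V$. Write $V=V'\times C$, with $C$ cyclic on a generator $c$. By induction, and after subtracting a twisting pulled back from $BV'$, we may assume that $L|_{BV'}=0$. Then $L$ is a twisting of $E^{BV'}$ by $BC$. By Lemma \ref{cyclic_lem} for $U=gl_1(E^{BV'})$, it is determined by its monodromy $v\in E^0(BV')^\times$ around $c$. This unit has order dividing $|C|$, and $v(g)=\tau(L)(g,c)$ for $g\in(V')^n$.

By Lemmas \ref{higman_lem} and \ref{adm_lem}, $v(g)=\omega'\br g$ for some $\omega':\RR_n(V')\to\QZ$ which is killed by $|C|$. Now
$$\II_N(V)=\II_N(V')\oplus\big(\RR_n(V')/|C|\big)\,c.$$
Let $\omega$ be zero on the first summand and $\pm\omega'$ on the second, with the sign chosen so that $\omega(\br{g,c}-\br{g,0})=\omega'\br g$. Lemma \ref{explicit_lem} provides a twisting with form $\omega$. It vanishes on $BV'$ and has monodromy $v$, so it equals $L$.

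For general $X$, write $\alpha\in[T^N,X]$ as $\pi g$, for some $\pi:BV\to X$ and $g\in V^N$. Put $\chi(\alpha)=\omega_\pi\br g$, where $\omega_\pi$ is the form of $\pi^*L$. Any two such factorizations induce the same map $B(\Z/p^j)^N\to X$ for large $j$, so $\chi$ is well defined by the naturality of forms. It satisfies (a) because each $\omega_\pi\br-$ does. Moreover $\chi(\alpha)-\chi(\alpha')=\tau(L)(\alpha)$, so it satisfies (b) by \eqref{grouplike_eqn}. Lemma \ref{adm_lem} now supplies the form of $L$.
\end{proof}

\section{Existence results}

We continue to assume that $k$ is algebraically closed.

\begin{thm}\label{exist_thm}
Let $X=K(A)$ be finite and connected. Every $\omega\in\Hom(\II_N(A),\QZ)$ is the form of a twisting of $E$ by $X$.
\end{thm}

On an abelian group mapping to $X$, the desired twisting is essentially a cohomology class. The difficulty is to descend it to $X$. At height $n+1$ we can multiply it by a class of degree one on a cyclic group $C$. The space $X$ can then be moved into the coefficients, where Lemma \ref{cyclic_lem} applies. The proof is given after Lemma \ref{drop_lem}, which explains how to return to height $n$.

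\subsection{Lowering the height}

Let $E'$ be a Morava E-theory of height $N=n+1$ over $\overline\F_p$. Let $G'$, $\upsilon'$ and $\zeta'$ be the objects attached to it as in section \ref{char_section}. Fix $j\ge1$, put $C=\Z/p^j$, and let $a\in H^1(BC;C)$ be the tautological class.

Suppose given a map of $E_\infty$ rings $E'^{BC}\to R$. Let $W$ be connected, and let $M$ be a twisting of $E'$ by $W\times BC$ which vanishes on $*\times BC$. By \eqref{exp_eqn}, $M$ is a twisting of $E'^{BC}$ by $W$. Write $\Phi(M)\in tw_R(W)$ for its image, which is natural in $W$. With $\iota$ the fundamental class of $K(C,N)$, put
$$\xi=\Phi\big((\iota\times a)^*\zeta'\big)\in tw_R(K(C,N)).$$

\begin{lem}\label{drop_lem}
There are a nonzero flat $E$-algebra $R$ and an $E_\infty$ map $E'^{BC}\to R$ for which $\xi=b\zeta$, with $b\in(\Z/p^j)^\times$.
\end{lem}

\begin{proof}
Let $x$ be a coordinate on $G'$. Let $g_0$ be the tautological point of $G'[p^j]$ over $E'^0BC$, and let $e=x(p^{j-1}g_0)$. Put
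$$R=L_{K(n)}\big(E\wedge E'^{BC}[e^{-1}]\big).$$
The spectrum $E'^{BC}[e^{-1}]$ is even and flat over $E'$, and hence is Landweber exact. Its $E$-homology is therefore even and flat over $E_*$, and its completion $R_*$ is pro-free. Over an algebraic closure of the fraction field of $E'_0/(p,u_1,\dots,u_{n-1})$, the group $G'$ has a connected part of height $n$ and a point of order $p^j$. Formal groups of height $n$ become isomorphic over a common field, so $R_0/\m\ne0$.

The space $K(C,N)$ is $E$-acyclic, so $\tau(\xi)$ is a grouplike element of $R^0K(C,n)$. This is a character of $\mu_{p^j}$ over $R_0$, that is, a locally constant function $\Spec R_0\to\Z/p^j$. Replace $R$ by a nonzero direct factor on which the function is a constant $b$. Then $\xi=b\zeta$, by Theorem \ref{inj_thm}. To see that $b$ is a unit, it suffices to show that $\tau(\xi)$ has order $p^j$.

The restriction of $\tau(\xi)$ along the cup product $BC^n\to K(C,n)$ is, up to inversion, the image of
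$$\nu=(a\times\dots\times a)^*\upsilon'\in E'^0(BC^n\times BC)=\mathcal O(G'[p^j]^N)$$
in $R^0(BC^n)$. At a point of characteristic zero where the $N$ coordinates form a basis of $G'[p^j]$, the function $\nu$ is a primitive $p^j$-th root of unity. Indeed this holds over the generic point by the definition of $\upsilon'$, and the scheme of bases is finite \'etale over $E'_0[1/p]$.

The scheme $H=\Spec R^0(BC)$ is a closed subgroup of $G'[p^j]$ over $R_0$, isomorphic to the base change of $G[p^j]$. The function $x$ lies in the Jacobson radical of $R^0(BC)$, while $e$ is a unit in $R_0$. So $e-x$ is a unit, and the section $p^{j-1}g_0$ does not meet $H$. Since $R_0$ is nonzero and torsion-free, it maps to an algebraically closed field of characteristic zero. Over that field choose a basis $g_1,\dots,g_n$ of $H$; this is a point of $\Spec R^0(BC^n)$. Then $g_1,\dots,g_n,g_0$ is a basis of $G'[p^j]$. So the image of $\nu$ has order $p^j$, as required.
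\end{proof}

\subsection{Construction of the twistings}

\noindent{\it Proof of Theorem \ref{exist_thm}.}
The ring $\RR(A)$ is the direct sum of $\RR(A_1)$ and the ideal generated by the $A_m$ with $m\ge2$, and this ideal is killed by $\eta$. By Lemma \ref{explicit_lem} we may subtract the form of a twisting pulled back from $BA_1$. So we may assume that $\omega$ kills all multiples of $\eta$. Choose $j\geq 1$ so that $\omega$ takes values in $C=\Z/p^j$.

Choose a finite abelian $p$-group $V$ and a based map $\pi:BV\to X$ such that
\begin{enumerate}
\item[(i)] $[T^N,BV]\to[T^N,X]$ is onto, and
\item[(ii)] $E'^\vee_0BV\to E'^\vee_0X$ is onto.
\end{enumerate}
Such a map exists because finitely many maps $BV_i\to X$ can be added, using the group structure of $X$, to give a map from $B(\prod V_i)$. For (i), use one summand for each element of the finite set $[T^N,X]$. For (ii), use enough copies of the cup product maps of Theorem \ref{rw_thm}(2), applied to $E'$. By (ii), $E'^0X\to E'^0BV$ is injective with free cokernel.

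For $g\in V^N$, the coefficient $(\pi g)_I$ is the value of a cohomology class on the Pontrjagin product of the $g_i$, $i\in I$. It is therefore multilinear in these. The terms of $\br{\pi g}$ which are not multiples of $\eta$ use each index exactly once, so $g\mapsto\omega\br{\pi g}$ is $N$-linear. It satisfies (a) by Lemma \ref{adm_lem}, so it is alternating. As in Lemma \ref{explicit_lem}, there is a class $c\in H^N(BV;C)$ with
\begin{equation}\label{c_eqn}
(g^*c)[T^N]=\omega\br{\pi g}\qquad\text{for all }g\in V^N.
\end{equation}

Consider the twisting $(c\times a)^*\zeta'$ of $E'$ by $BV\times BC$, and regard it as a twisting of $E'^{BV}$ by $BC$. Its monodromy around the generator of $C$ is $(c^*\upsilon')^{\pm1}\in E'^0(BV)^\times$. By \eqref{c_eqn}, the character of this unit factors through $[T^N,X]$. By \eqref{hkr_eqn} for $E'$, it lies in $E'^0X$ after extension of scalars to a field. As $E'^0BV/E'^0X$ is free, it lies in $E'^0X$, and so does its inverse.

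Let $U$ be the cofiber of $gl_1(E'^X)\to gl_1(E'^{BV})$. Then $\pi_0U$ is the quotient of the two groups of units, $\pi_{odd}U=0$, and $\pi_{2i}U\cong E'^0BV/E'^0X$ is torsion-free for $i>0$. By Lemma \ref{cyclic_lem}, our twisting maps to zero in $\widetilde U^1(BC)$. So it comes from a twisting of $E'^X$ by $BC$. In other words, there is $M\in tw_{E'}(X\times BC)$ with
$$(\pi\times1)^*M=(c\times a)^*\zeta'.$$
In particular $M$ vanishes on $*\times BC$.

Take $R$ and $b$ from Lemma \ref{drop_lem}, lift $b$ to $\Z_p^\times$, and put $L_R=b'\Phi(M)\in tw_R(X)$, where $b'$ is an integer inverse to $b$ modulo $p^j$. By naturality,
$$\pi^*L_R=b'c^*\xi=c^*\zeta.$$
Thus $\tau(L_R)\in R_0\otimes E^0\LL X$ maps into the subring $E^0\LL BV$ of $R_0\otimes E^0\LL BV$. The map $E^0\LL X\to E^0\LL BV$ is injective by (i) and \eqref{hkr_eqn}, and $R_0/E_0$ is flat. Hence $\tau(L_R)\in E^0\LL X$.

By Proposition \ref{descent_prop}, $L_R$ comes from some $L\in tw_E(X)$, and $\pi^*L=c^*\zeta$. By (i), \eqref{coh_eqn} and \eqref{c_eqn}, we have $\tau(L)(\alpha)=\omega\br\alpha$ for all $\alpha$. Finally $\br{\alpha'}$ is a multiple of $\eta$, so $L$ has form $\omega$.
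\qed

\section{The classification}

\subsection{Morava E-theory}

Now let $k$ be any perfect field of characteristic $p$.

\begin{prop}\label{finite_prop}
For finite connected $X=K(A)$, there is an isomorphism $tw_E(X)\cong\Hom(\II_N(A),\mu)$, natural in $A$.
\end{prop}

\begin{proof}
Let $\overline E=E(\bar k,\Gamma)$, a flat $E$-algebra. For $\overline E$ the statement is Theorem \ref{inj_thm}, Proposition \ref{has_form_prop} and Theorem \ref{exist_thm}. The group $\Gal(\bar k/k)$ acts on $\overline E$, and its fixed ring in $\overline E_0$ is $E_0$. By Theorem \ref{inj_thm} and Proposition \ref{descent_prop}, $tw_E(X)$ is the group of invariants in $tw_{\overline E}(X)$.

The Galois group acts on $\zeta$ by a character $\rho$ with values in $\Z_p^\times$. By Corollary \ref{div_cor}, this is its action on the Tate module of the dual of $\Lambda^n\Gamma$. So $\mu$ is the subgroup of $\QZ$ fixed by $\rho$. The group $tw_{\overline E}(BV)$ is generated by the twistings $c^*\zeta$ and, for $p=2$, the $L_\lambda$. The latter are invariant and killed by $2$, so the Galois group acts on all of $tw_{\overline E}(BV)$ through $\rho$. The same then holds for $X$, since a twisting is determined by its pullbacks to the spaces $BV$. Taking invariants gives the result.
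\end{proof}

\noindent{\it Proof of Theorem 2.}
First suppose that $A$ is $p$-primary in all degrees. Then $X$ is the filtered homotopy colimit of the spaces $X_i=K(A^i)$, where $A^i$ runs over the finite graded subgroups of $A$. Over a complete Noetherian local ring, the higher derived limits of a directed inverse system of finitely generated modules vanish \cite{jensen}. This applies to the systems $\widetilde E^tX_i$. It also applies to the quotients of the complete filtration of $1+\widetilde E^0X_i$ used in Proposition \ref{descent_prop}, which is natural in $i$. So the higher derived limits of $\widetilde{(gl_1E)}{}^t(X_i)$ vanish for $t\le0$. The spectral sequence of the homotopy colimit then gives
$$tw_E(X)=\lim_itw_E(X_i)=\Hom(\II_N(A),\mu).$$

In general, let $X_t$ be the fiber of $X\to\prod K(A_m[1/p],m)$. The base is simply connected and has trivial reduced mod $p$ homology, so $X_t\to X$ is a mod $p$ homology equivalence. Also $X_t\simeq K(B)$, where
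$$B_m\cong A_m[p^\infty]\oplus D_m,\qquad D_m=A_{m+1}\otimes\QZ.$$
The fiber $U$ of $gl_1E\to Hk^\times$ is $p$-complete, and $k^\times$ is uniquely $p$-divisible, so $gl_1E\simeq Hk^\times\times U$. The fundamental groups of $X$ and $X_t$ are $p$-primary, so neither space has any $H^1$ with coefficients in $k^\times$. Therefore
$$tw_E(X)=U^1(X)=U^1(X_t)=tw_E(X_t)=\Hom(\II_N(B),\mu).$$
Since $D$ is divisible, its products with $B$ and with $\eta$ vanish. Hence $\II_N(B)=D_N\oplus\II_N(A[p^\infty])$.
\qed

\vspace{2mm}
Theorem 1 follows. If $A$ is concentrated in a degree $m\ge2$, then $\II_N(A[p^\infty])$ vanishes unless $N=rm$, and in that case it is the $r$-th graded-symmetric power of $A[p^\infty]$.

\begin{rem}\label{pi1_rem}
Let $A_1$ be an arbitrary abelian group, and let $X'$ be obtained from $X$ by replacing $A_1$ with $A_1[p^\infty]$. Choose a subset $S\subset A_1$ lifting a basis of $(A_1/A_1[p^\infty])/p$. Then $K(\Z^{\oplus S},1)\times X'\to X$ is a mod $p$ homology equivalence. Stably, $K(\Z^{\oplus S},1)_+$ is a wedge of spheres of dimension $|I|$, indexed by the finite subsets $I\subseteq S$. The splitting $gl_1E\simeq Hk^\times\times U$ therefore gives
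$$tw_E(X)\cong\Hom(A_1,k^\times)\times tw_E(X')\times\prod_{|I|=1}(1+\n)\times\prod_{|I|\ge3\text{ odd}}E^0X',$$
where $\n$ is the kernel of $E^0X'\to k$.
\end{rem}

\subsection{Morava K-theory}

Write $\Sect(W;L)$ for the spectrum of sections of a local system $L$ on $W$.

\vspace{2mm}
\noindent{\it Proof of Theorem 3.}
For $m=2$, the space $K(\Z,2)$ has even cells and $BGL_1K$ has odd homotopy groups, so every twisting is trivial. Let $m\ge3$ with $m\ne n+2$, and let $L$ be a twisting of $K$ by $K(\Z,m)$, with fiber $L_0$. The loop space $K(\Z,m-1)$ has the same completed homology as $Z=K(\QZ,m-2)$. The algebra $E_0^\vee Z$ acts on the one-dimensional $k$-vector space $\pi_0L_0$. By Theorem \ref{rw_thm}, the dual of $\Lambda^{m-2}\Gamma$ is connected or zero, so this action is through the augmentation. The cobar spectral sequence for $\Sect(K(\Z,m);L)$ thus has $E_2$-term $H^*_{bar}(Z;\pi_*L_0)$. This is even by Lemma \ref{bar_lem}, so the spectral sequence collapses. A generator of $\pi_0L_0$ therefore extends to a section, which trivializes $L$.

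For the second statement, we may tensor with the inverse of a twisting. So it suffices to show that $L\in tw_E(X)$ is trivial whenever $L\wedge_EK$ is. By the proof of Theorem 2, we may assume that $X$ is finite. Since $K$ is a finite $E$-module,
$$\Sect(X;L)\wedge_EK\simeq\Sect(X;L\wedge_EK)\simeq K^X,$$
which is even. Hence $\Sect(X;L)$ is even and pro-free, and its homotopy surjects onto that of $K^X$. Lift a trivializing section of $L\wedge_EK$ to a section of $L$. By Nakayama's lemma it generates each fiber.
\qed

\subsection{Examples}

Assume that $k$ is algebraically closed.

\begin{exmp}
For $m\ge2$, the group $tw_E(K(\Z/p,m))$ is $\Z/p$ in the following cases and zero otherwise: $m=n+1$; or $m$ is even and divides $n+1$; or $p=2$ and $m$ divides $n+1$. When $m<n+1$ the function $\tau(L)$ of a nonzero twisting is not additive, so $L$ is not an $H$-map. By contrast, $tw_E(K(\Z,m))=0$ for every $m\ge2$ other than $n+2$.
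\end{exmp}

\begin{exmp}\label{exotic_ex}
Let $X=K(\Z/p,2)$ and $n+1=2r$. Then $tw_E(X)\cong\Z/p$, and the function $\omega\br\alpha$ attached to a generator is the Pfaffian of $\alpha\in\Lambda^2(\F_p^{2r})$.

A twisting which factors through $K(\Z,n+2)$ equals $c^*\zeta$ for some $c\in H^{2r}(X;\QZ)$. Let $x\in H_2(X;\Z)$ be the generator. Taking $\alpha=e_1e_2+\dots+e_{2r-1}e_{2r}$ in \eqref{coh_eqn} shows that the form of $c^*\zeta$ is, up to sign, the value of $c$ on the Pontrjagin power $x^r$. The class $x$ comes from $K(\Z,2)$, so it has divided powers, and $px=0$. Hence $x^{p+1}=p!\,\gamma_p(x)\,x=0$.

So for every odd $n\ge2p+1$, Morava E-theory of height $n$ can be twisted by classes in $H^2(-;\Z/p)$, and this twisting is not induced by any cohomology operation into $H^{n+2}(-;\Z)$. By Theorem 3, it remains nontrivial in Morava K-theory.
\end{exmp}

\end{document}
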